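\documentclass{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=3.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}

\title{Super-minimally $k$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $k$-connected graph is super-minimally $k$-connected if none of its proper subgraphs is $k$-connected. Ge showed that, when $k=3$, such a graph on $n$ vertices has at least $(n+3)/2$ vertices of degree $k$. We prove that the same bound holds for every $k\geq2$, and that it is attained by infinitely many graphs for every $k\geq3$. This answers a question of Ge and proves a conjecture of his. We also find the maximum number of edges in a super-minimally $k$-connected graph for all $k\geq3$ and all $n$. When $n\geq 3k-4$, the maximum is $(k-1)(n-k+2)$ and the extremal graph is unique.
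\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A graph is {\it $k$-connected} if it has more than $k$ vertices and cannot be disconnected by deleting fewer than $k$ of them. Such a graph is {\it minimally $k$-connected} if deleting any one edge destroys $k$-connectivity, and {\it critically $k$-connected} if deleting any one vertex does so. Ge~\cite{Ge} called a $k$-connected graph {\it super-minimally $k$-connected} when it has no $k$-connected subgraph other than itself. These graphs are both minimally and critically $k$-connected. For $k\geq2$, they include the {\it uniformly $k$-connected} graphs of Beineke, Oellermann, and Pippert~\cite{BOP}, in which the local connectivity of every two vertices is exactly $k$; see~\cite[Lemma~1.1]{Ge}. Ge solved two extremal problems for super-minimally $3$-connected graphs. Here we solve both for arbitrary~$k$.

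\subsection{Minimum number of degree-$k$ vertices}

Following work of Dirac~\cite{Dirac} for $k=2$ and of Halin~\cite{Halin} for $k=3$, Mader~\cite[Satz~3]{Mader79} obtained the following tight bound.

\begin{theorem}\label{thm:Mader}
For $k\geq2$, every minimally $k$-connected graph on $n$ vertices has at least $\frac{(k-1)n+2k}{2k-1}$ vertices of degree $k$.
\end{theorem}

Karpov~\cite{Karpov2} characterized the graphs attaining equality, and Schmidt~\cite{Schmidt} gave a tight bound that also takes the number of edges into account. Ge~\cite[Question~1]{Ge} asked whether super-minimally $k$-connected graphs satisfy a better bound. For $k=3$, he gave the following best-possible answer~\cite[Theorems~1.7 and~4.2]{Ge}.

\begin{theorem}\label{thm:Ge}
Every minimally and critically $3$-connected graph on $n$ vertices has at least $\frac{n+3}{2}$ vertices of degree three.
\end{theorem}

For larger $k$, he proposed the following~\cite[Conjecture~1]{Ge}.

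\begin{conjecture}\label{conj}
For each $k\geq3$, there are constants with $\frac{k-1}{2k-1}<a_k<b_k$ such that the proportion of vertices of degree $k$ is at least $a_k$ in every super-minimally $k$-connected graph, and at least $b_k$ in every uniformly $k$-connected graph.
\end{conjecture}

We know of no earlier improvement of Theorem~\ref{thm:Mader} for super-minimally $k$-connected graphs with $k\geq4$. Our main result shows that the optimal bound does not depend on $k$.

\begin{theorem}\label{thm:main}
For all $k\geq2$, a super-minimally $k$-connected graph on $n$ vertices has at least $\frac{n+3}{2}$ vertices of degree $k$. For each $k\geq3$, infinitely many such graphs attain this bound.
\end{theorem}

As with Theorem~\ref{thm:Ge}, the bound holds for all minimally and critically $k$-connected graphs. Conjecture~\ref{conj} follows on taking $b_k=\frac12$ and any $a_k$ strictly between $\frac{k-1}{2k-1}$ and $\frac12$. Theorem~\ref{thm:main} also shows that $\frac12$ is the best constant for super-minimally $k$-connected graphs. We do not study the best constant for uniformly $k$-connected graphs.

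\subsection{Maximum number of edges}

Mader~\cite{Mader71} proved that a minimally $k$-connected graph on $n\geq3k-2$ vertices has at most $k(n-k)$ edges. Cai~\cite{Cai} dealt with the remaining orders.

\begin{theorem}\label{thm:Cai}
A minimally $k$-connected graph on $n\leq3k-2$ vertices has at most $\lfloor(n+k)^2/8\rfloor$ edges.
\end{theorem}

Ge~\cite[Theorem~1.10]{Ge} showed that a super-minimally $3$-connected graph on $n$ vertices has at most $2n-2$ edges, with equality just for wheels. Ge and Oxley~\cite{GeOxley} extended this to $3$-connected matroids. Our second result extends it to all $k\geq3$. The {\it join} of two disjoint graphs is formed by adding all edges between them.

\begin{theorem}\label{thm:density}
For $k\geq3$, the maximum number of edges in a super-minimally $k$-connected graph on $n$ vertices is
\[
\begin{cases}
\lfloor (n+k)^2/8\rfloor & \text{if } k+1\leq n<3k-4,\\
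(k-1)(n-k+2) & \text{if } n\geq 3k-4.
\end{cases}
\]
In the second case, the only extremal graph is the join of a cycle of length $n-k+2$ and $k-2$ isolated vertices.
\end{theorem}

Ge's proofs use results on contraction and deletion that are special to $3$-connected graphs. We work instead with minimum cuts made up of vertices and edges. Section~\ref{sec:pre} collects their properties, and Section~\ref{sec:count} proves the counting lemma behind both theorems. Theorems~\ref{thm:main} and~\ref{thm:density} are proved in Sections~\ref{sec:degree} and~\ref{sec:edges}.

\section{Preliminaries}\label{sec:pre}

\subsection{Minimally $k$-connected graphs}

In this section and the next, $k\geq2$ and $G$ is a minimally and critically $k$-connected graph with vertex set $V$, where $|V|=n$. For $X\subseteq V$, we write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $e(X)$ for the number of edges of $G[X]$. Let $T$ be the set of vertices of degree $k$, let $H=V-T$, and put $t=|T|$, $h=|H|$, and $F=G[H]$. We need the following theorem of Mader~\cite[Korollar~1]{Mader72}, which holds for every minimally $k$-connected graph.

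\begin{lemma}
The graph $F$ is a forest.
\end{lemma}

Let $c$ be the number of components of $F$. For $w\in T$, let $d_T(w)$ be the number of neighbors of $w$ in $T$. Define
\[
I=\{w\in T: d_T(w)=0\}
\qquad\text{and}\qquad
y(X)=\sum_{w\in (X\cap T)-I}(d_T(w)-1)\quad\text{for }X\subseteq V.
\]
As in~\cite{Mader79,Schmidt}, we count the edges between $T$ and $H$ in two ways. From $T$, their number is $kt-(t+y(V)-|I|)$. From $H$, it is at least $(k+1)h-2(h-c)$. Hence
\begin{equation}\label{eq:phi}
\Phi:=(k-1)(t-h)\geq 2c-|I|+y(V).
\end{equation}
To prove that $t\geq h+3$, it suffices to show that $\Phi\geq2k-1$.

\subsection{Splits}

Let $A$ and $B$ be disjoint nonempty subsets of $V$. The {\it middle} of $(A,B)$ is $V-(A\cup B)$. The {\it boundary} $\partial(A,B)$ consists of the vertices of the middle and the edges between $A$ and $B$. Since $G$ is $k$-connected, $|\partial(A,B)|\geq k$.

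We call $(A,B)$ a {\it split}, with {\it sides} $A$ and $B$, if $|\partial(A,B)|=k$ and every edge between $A$ and $B$ belongs to $F$. Thus $|N(A)|\leq k$, and no vertex of $A\cap T$ has a neighbor in $B$. A split is {\it proper} if both sides meet $H$. Splits are partially ordered by putting $(C,D)\leq(A,B)$ when $C\subseteq A$ and $D\supseteq B$.

For $W\subseteq\partial(A,B)$, let $N_A(W)$ be the set of vertices of $A$ that are adjacent to a vertex in $W$ or incident with an edge in $W$. An {\it item} is an edge of $F$ or a vertex of $I$.

The next four lemmas adapt arguments of Mader~\cite{Mader72} to this setting; see also Karpov~\cite{Karpov1}. We include the proofs.

\begin{lemma}\label{lem:basic}
Let $(A,B)$ be a split.
\begin{enumerate}[(i)]
\item If $W\subseteq\partial(A,B)$, then $|N_A(W)|\geq\min\{|W|,|A|\}$. In particular, each vertex of the middle has a neighbor in each side.
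\item No vertex is incident with two edges of $\partial(A,B)$.
\item If $\partial(A,B)$ contains an item, then $(A,B)$ is proper.
\end{enumerate}
Moreover, every item lies in the boundary of some split.
\end{lemma}

\begin{proof}
If $N_A(W)\neq A$, then the boundary of $(A-N_A(W),\,B\cup(W\cap V))$ has at most $k-|W|+|N_A(W)|$ elements. This gives (i). If $u\in A$ is incident with two edges of the boundary, then $u\in H$, and $A=\{u\}$ by (i). But then $d(u)\leq k$, a contradiction. This gives (ii), and (iii) follows from (i).

If there is an item $\alpha$, then $H\neq\emptyset$, so $n\geq k+2$. The graph obtained by deleting $\alpha$ is not $k$-connected, so it has a vertex cut of size at most $k-1$. This cut and $\alpha$ form the boundary of a split.
\end{proof}

\begin{lemma}\label{lem:uncross}
Let $(A,B)$ and $(C,D)$ be splits with $A\cap C\neq\emptyset$.
\begin{enumerate}[(i)]
\item If $B\cap D\neq\emptyset$, then $(A\cap C,B\cup D)$ and $(A\cup C,B\cap D)$ are splits, and each element of $\partial(A,B)\cup\partial(C,D)$ lies in the boundary of one of them.
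\item If $B\cap D=\emptyset$, then $|D|<|A|$ and $|B|<|C|$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), each vertex and each edge lies in at most as many of the two new boundaries as of the two old ones. Each new boundary has at least $k$ elements, so equality holds throughout.

For (ii), let $b$ be the number of edges between $A$ and $B$, so that $|A|+|B|=n-k+b$. Take $z\in A\cap C$. If $z\in T$, it has no neighbor in $B\cup D$. If $z\in H$, it has at most $b+1$ such neighbors, by Lemma~\ref{lem:basic}(ii). In both cases, $z$ has at least $k-b$ neighbors outside $B\cup D$. Hence $|B|+|D|\leq n-1-k+b$, so $|D|<|A|$. The other inequality follows by symmetry.
\end{proof}

\begin{lemma}\label{lem:meetsT}
Every side meets $T$.
\end{lemma}

\begin{proof}
Suppose not, and choose a split $(A,B)$ with $A\subseteq H$ and $|A|$ minimum. As $F$ is a forest, some $u\in A$ has at most one neighbor in $A$. Since $d(u)>k$, it has a neighbor $v\in A$ and is adjacent to or incident with every element of $\partial(A,B)$. Take a split $(C,D)$ with $u\in C$ and $v\in D$. By Lemma~\ref{lem:basic}(ii), $D$ avoids the middle of $(A,B)$. Also, every edge between $A$ and $B$ is incident with $u$. Thus no edge joins $A\cap D$ to $D-A$. It follows that $(A\cap D,\,C\cup(D-A))$ is a split, contradicting the choice of $A$.
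\end{proof}

\begin{lemma}\label{lem:manyT}
\begin{enumerate}[(i)]
\item Let $(C,D)$ and $(C',D')$ be splits with $u\in C\cap C'$. If their boundaries contain distinct edges $uv$ and $uv'$, respectively, then $D\cap D'=\emptyset$.
\item If $(A,B)$ is a split and $A$ meets $H$, then $|T-B|\geq k$. Consequently, $|H-B|\leq|A|$, and the middle contains at most $|A\cap T|$ vertices of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, then $(C\cap C',D\cup D')$ is a split that violates Lemma~\ref{lem:basic}(ii).

For (ii), take $u\in A\cap H$. For each edge $uv$ of $F$, choose a split $(C_v,D_v)$ with $u\in C_v$ and $v\in D_v$. By (i), the sets $D_v$ are pairwise disjoint. If $D_v$ meets $B$, then $(A\cap C_v,B\cup D_v)$ is a split with $uv$ in its boundary. By (i) again, this happens for at most one $v$. Every other $D_v$ contains a vertex of $T-B$, and this vertex is not adjacent to $u$. The neighbors of $u$ in $T$ also lie outside $B$. Hence $|T-B|\geq d(u)-1\geq k$. The last two assertions follow because $|V-B|\leq|A|+k$.
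\end{proof}

\subsection{Tiny sides}

A side is {\it tiny} if it meets $H$ and has at most $k/2$ vertices. Sides of roughly this size also need separate treatment in Karpov's work~\cite{Karpov2}. For any side $X$, let $\nu(X)$ be the number of vertices of $N(X)\cap T$ that have no neighbor in $X\cap T$.

\begin{lemma}\label{lem:tiny}
If $X$ is a tiny side, then $k\geq4$, every $w\in X\cap T$ has $d_T(w)\geq3$, and
\[
y(X)+\nu(X)\geq k-2.
\]
\end{lemma}

\begin{proof}
Let $M$ be the middle of a split with side $X$. By Lemma~\ref{lem:meetsT}, $|X|\geq2$, so $k\geq4$. By Lemma~\ref{lem:manyT}(ii), each $w\in X\cap T$ has $d_T(w)\geq k-|X|\geq k/2$. This is at least three if $|X|\geq3$.

Suppose that $X=\{u,w\}$ with $u\in H$. Then $u$ is adjacent to $w$ and to all of $M$. Assume that $w$ has a second neighbor $v$ in $H$. Then $v\in M$, so $uv\in E(F)$. Take a split $(C,D)$ with $u\in C$ and $v\in D$. Its middle contains $w$. As $N(w)\subseteq N(u)\cup\{u\}$, Lemma~\ref{lem:basic}(ii) gives $N_D(\{w,uv\})=\{v\}$. Since $D$ also meets $T$, this contradicts Lemma~\ref{lem:basic}(i). Thus $d_T(w)=k-1\geq3$.

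If $|X\cap T|\geq2$, then $y(X)\geq2(k/2-1)=k-2$. If $X\cap T=\{w\}$, then $|M\cap T|\geq k-1$ by Lemma~\ref{lem:manyT}(ii). Each vertex of $M\cap T$ is adjacent to $w$ or is counted by $\nu(X)$, so $d_T(w)+\nu(X)\geq k-1$.
\end{proof}

\section{Lemmas for families of splits}\label{sec:count}

Let $\cS$ be a family of splits. If $(C,D)\in\cS$, we call $C$ an {\it inner side} of $\cS$. The family is {\it closed} if $(A\cap C,B\cup D)\in\cS$ whenever $(A,B),(C,D)\in\cS$ and $A\cap C$ meets $H$. It {\it covers} the elements that lie in boundaries of its members. We shall use the following two examples.
\begin{itemize}
\item For $r\in V$, let $\cS_r$ consist of the splits $(C,D)$ with $r\in D$. It is closed by Lemma~\ref{lem:uncross}(i). Cheriyan, Jord\'an, and Nutov~\cite{CJN} proved a rooted version of Mader's forest theorem, and directing cuts away from a root is in that spirit.
\item Let $\cS_{\leq}$ consist of the splits $(C,D)$ with $|C|\leq|D|$. It covers every item. It is also closed: if $(A,B),(C,D)\in\cS_{\leq}$ and $A$ meets $C$, then $B\cap D=\emptyset$ would give $|D|<|A|\leq|B|<|C|$ by Lemma~\ref{lem:uncross}(ii).
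\end{itemize}

A {\it demand} of $\cS$ is a pair $(\alpha,(C,D))$ with $(C,D)\in\cS$ and $\alpha\in\partial(C,D)$, where $\alpha$ is either an edge or a vertex of $T$ with no neighbor in $C\cap T$. Its {\it targets} are the vertices of $N_C(\{\alpha\})$, all of which lie in $H$.

\begin{lemma}\label{lem:demands}
Let $\cS$ be closed, and let $\cP$ be a set of demands of $\cS$ in which any two demands with the same first entry have disjoint inner sides. Then the demands in $\cP$ have, in total, at least $|\cP|$ distinct targets.
\end{lemma}

\begin{proof}
In each demand $(\alpha,\sigma)$, replace $\sigma$ by a member of $\cS$ that is minimal subject to being at most $\sigma$ and having $\alpha$ in its boundary. The new pairs are distinct demands, and no new targets arise. So we may assume that each split is already minimal in this sense.

Let $v$ be a target of $(\alpha,(C,D))\in\cP$. As $\cS$ is closed, it has a least member $(C_v,D_v)$ whose inner side contains $v$. Then $C_v\subseteq C$ and $D_v\supseteq D$. If $\alpha$ is an edge, it joins $C_v$ to $D_v$. If $\alpha$ is a vertex, then $\alpha\notin C_v$, and $\alpha\notin D_v$ because $\alpha$ is in $T$ and is adjacent to $v$. In both cases $\alpha\in\partial(C_v,D_v)$, so $(C_v,D_v)=(C,D)$ by minimality. Therefore demands with different splits have no common target.

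Now fix a split $(C,D)$, and let $W$ be the set of elements paired with it in $\cP$. We have $N_C(W)\subseteq H$, so $N_C(W)\neq C$ by Lemma~\ref{lem:meetsT}. Hence $|N_C(W)|\geq|W|$ by Lemma~\ref{lem:basic}(i). Summing over all splits completes the proof.
\end{proof}

\begin{corollary}\label{cor:phi}
Let $\cS$ be a closed family that covers every item. Let $U$ be the set of vertices of $H$ that lie in no inner side, and let $X_1,\dots,X_m$ be pairwise disjoint inner sides, where $m\geq0$. Then
\[
\Phi\geq2|U|+y(V)+\sum_{j=1}^m\nu(X_j)
\qquad\text{and}\qquad
\Phi\geq c+y(V).
\]
\end{corollary}

\begin{proof}
All targets lie in $H-U$, and $F$ has $h-c$ edges. Applying Lemma~\ref{lem:demands} to one demand for each item gives $c\geq|U|+|I|$. Next take one demand for each edge of $F$ and, for each $j$, one demand with inner side $X_j$ for each vertex counted by $\nu(X_j)$. This gives $c\geq|U|+\sum_j\nu(X_j)$. Both assertions now follow from~\eqref{eq:phi}.
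\end{proof}

Applied to $\cS_{\leq}$, the second inequality already shows that $t>h$. The next section supplies the exact additive constant. We end this section with a lemma needed for Theorem~\ref{thm:density}.

\begin{lemma}\label{lem:average}
Let $W$ be a nonempty subset of $T$. Suppose that each $w\in W$ lies in the middle of a split whose sides contain no vertex of $N(w)\cap T$. Then $N(W)$ meets more than $|W|$ components of $F$.
\end{lemma}

\begin{proof}
Let $K$ be the vertex set of the union of the components of $F$ that meet $N(W)$. For each $w\in W$, fix a split as in the hypothesis. For each edge of $F[K]$, fix a split containing it in its boundary. The middles of the former splits have at most $k$ vertices, and those of the latter have at most $k-1$.

For $r\in V$, put $K_r=K\cap\{r\}$ if $r\in H$, and $K_r=K\cap N(r)$ if $r\in T$. No inner side of $\cS_r$ meets $K_r$. Each fixed split whose middle avoids $r$ yields, after ordering its sides suitably, a demand of $\cS_r$ with all its targets in $K-K_r$. By Lemma~\ref{lem:demands}, there are at most $|K|-|K_r|$ such demands.

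At least $(k+1)|K|-2e(K)$ edges join $K$ to $T$, so $\sum_r|K_r|\geq(k+2)|K|-2e(K)$. Summing over $r$ therefore gives
\[
(n-k)|W|+(n-k+1)e(K)\leq(n-k-2)|K|+2e(K).
\]
As $K\neq\emptyset$ and $e(K)<|K|$, we get $|W|+e(K)<|K|$. Since $F[K]$ has $|K|-e(K)$ components, the lemma follows.
\end{proof}

\section{The minimum number of degree-$k$ vertices}\label{sec:degree}

The bound in Theorem~\ref{thm:main} is a special case of the next result. The idea is to direct splits away from a well-chosen vertex $r\in T$, so that each neighbor of $r$ contributes two to $\Phi$. A split that cannot be directed in this way has a tiny side, and Lemma~\ref{lem:tiny} makes up for the loss.

\begin{theorem}\label{thm:strong}
For $k\geq2$, every minimally and critically $k$-connected graph on $n$ vertices has at least $\frac{n+3}{2}$ vertices of degree $k$.
\end{theorem}

\begin{proof}
Suppose that $G$ is a counterexample. Then $t\leq h+2$, so $\Phi\leq2k-2$. As $n\geq3$, we have $H\neq\emptyset$ and hence $n\geq k+2$.

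We first define sets $A$, $B$, $M$ and a closed family $\cS$ that covers every item. If there is no proper split, then there is no item, and we put $A=V$, $B=M=\emptyset$, and $\cS=\emptyset$. Until the end of the proof of~\ref{sub:cover}, assume that there is a proper split.

\begin{sublemma}\label{sub:large}
If $(X,X')$ is a split and $X$ is tiny, then $|X'|\geq k/2\geq|X|$.
\end{sublemma}

Applying Lemmas~\ref{lem:meetsT} and~\ref{lem:manyT}(ii) to a proper split gives $t\geq k+1$. Thus $n\geq2t-2\geq2k$, and $|X'|\geq n-k-|X|\geq k/2$.

\begin{sublemma}\label{sub:three}
There are no three pairwise disjoint tiny sides.
\end{sublemma}

By~\ref{sub:large}, three such sides would be inner sides of $\cS_{\leq}$. Corollary~\ref{cor:phi} and Lemma~\ref{lem:tiny} then give $\Phi\geq3(k-2)$, which is a contradiction if $k\geq5$. If $k=4$, then $y(V)\geq6$ by Lemma~\ref{lem:tiny}, so $\Phi\geq c+y(V)\geq7$, again a contradiction. Thus~\ref{sub:three} holds.\medskip

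Among the proper splits that are minimal in the partial order, choose $(A,B)$ so that $A$ is not tiny if this is possible and, subject to that, $|B|$ is maximum. Let $M$ be its middle.

\begin{sublemma}\label{sub:Atiny}
If $M$ contains a tiny side, then $A$ is not tiny.
\end{sublemma}

Indeed, if $A$ is tiny, then every minimal proper split has a tiny first side. Some minimal proper split lies below $(B,A)$, so $B$ contains a tiny side. By~\ref{sub:three}, $M$ then contains none.\medskip

Let $\cS$ consist of the splits $(C,D)$ of the following two types:
\begin{enumerate}
\item[(I)] $A\subseteq D$;
\item[(II)] $C$ is tiny and $C\subseteq M$.
\end{enumerate}

\begin{sublemma}\label{sub:cover}
The family $\cS$ is closed and covers every item.
\end{sublemma}

Let $(C,D),(C',D')\in\cS$ with $C\cap C'\cap H\neq\emptyset$. If both have type (I), then $D\cap D'\supseteq A$. Suppose that $(C',D')$ has type (II). Then $|D|\geq k/2\geq|C'|$, by~\ref{sub:Atiny} or~\ref{sub:large} according to the type of $(C,D)$. So $D\cap D'\neq\emptyset$ by Lemma~\ref{lem:uncross}(ii). In each case $(C\cap C',D\cup D')$ is a split, and it has the same type as $(C,D)$. Thus $\cS$ is closed.

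Now let $\alpha$ be an item, and take a split $(C,D)$ with $\alpha$ in its boundary. This split is proper. Suppose that $A\cap C$ and $B\cap D$ are both nonempty, and apply Lemma~\ref{lem:uncross}(i). If $\alpha\in\partial(A\cap C,B\cup D)$, then this split is proper and so equals $(A,B)$ by minimality. Hence $\alpha$ lies in the boundary of $(B,A)$, which has type (I). Otherwise $\alpha$ lies in the boundary of $(B\cap D,A\cup C)$, which also has type (I). The same argument applies if $A\cap D$ and $B\cap C$ are both nonempty.

We may therefore assume that, whenever a side of $(A,B)$ meets a side of $(C,D)$, the two remaining sides are disjoint. Let $X$ be a smallest one of $A,B,C,D$. By Lemma~\ref{lem:uncross}(ii), $X$ meets neither side of the other split, so it lies in the middle of that split. By Lemma~\ref{lem:basic}(i), $X$ has at least $|X|$ neighbors in each side of that split. As $|N(X)|\leq k$, it follows that $X$ is tiny.

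If $X$ can be taken to be $C$ or $D$, then $\alpha$ lies in the boundary of a split of type (II). Otherwise $X\in\{A,B\}$ and $|X|<\min\{|C|,|D|\}$. By~\ref{sub:three}, we may assume that $C$ contains no tiny side. Take a minimal proper split $(C_0,D_0)\leq(C,D)$. Since $C_0$ is not tiny, neither is $A$. Hence $X=B$ and $|D_0|\geq|D|>|B|$, contradicting the choice of $(A,B)$. Thus~\ref{sub:cover} holds.\medskip

We now consider both definitions of $A,B,M,\cS$ together. Let $Y$ be the union of the tiny sides contained in $M$, and let $U$ be as in Corollary~\ref{cor:phi}. An inner side of type (I) contains no neighbor of $A\cap T$. Therefore
\begin{equation}\label{eq:U}
(N(A\cap T)\cap H)-Y\subseteq U.
\end{equation}

Call $r\in A\cap T$ a {\it root} if $d_T(r)\leq1$, or if no vertex $w\in A\cap T$ has $d_T(w)\leq 1$. By Lemma~\ref{lem:meetsT}, a root exists. Given a root $r$, let $Z$ be the vertex set of the component of $G[T]$ containing $r$ if that component has exactly two vertices and lies in $A$. Otherwise let $Z=\{r\}$. For $X\subseteq V$, put
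\[
\lambda_r(X)=2|X\cap N(Z)\cap H|+|X\cap N(Z)\cap T|.
\]

\begin{sublemma}\label{sub:root}
For every root $r$ and all pairwise disjoint tiny sides $X_1,\dots,X_m\subseteq M$, where $m\geq0$,
\[
\lambda_r(Y)>y(B)+y(Y)+\sum_{j=1}^m\nu(X_j).
\]
\end{sublemma}

With $\nu(\emptyset)=0$, we first show that
\begin{equation}\label{eq:root}
2|U|+y(A\cup(M-Y))+\nu(B)\geq2k-1-\lambda_r(Y).
\end{equation}
If $|Z|=2$, then $N(Z)\subseteq H$. Also $|N(Z)|\geq k$, since $G$ is $k$-connected and $n\geq k+2$. So~\eqref{eq:root} follows from~\eqref{eq:U}.

Suppose that $Z=\{r\}$, and take $w\in(N(r)\cap T)-Y$. If $d_T(w)\geq2$, then $w$ contributes at least one to $y(A\cup(M-Y))$. If $d_T(w)=1$, then $w\notin A$ by the definitions of a root and of $Z$. In that case $w\in M$ and $w$ is counted by $\nu(B)$. The vertex $r$ itself contributes at least $d_T(r)-1$. Using~\eqref{eq:U}, we see that the left side of~\eqref{eq:root} is at least
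\[
2|(N(r)\cap H)-Y|+|(N(r)\cap T)-Y|+d_T(r)-1=2k-1-\lambda_r(Y).
\]
This proves~\eqref{eq:root}. Now apply Corollary~\ref{cor:phi} to the inner sides $X_1,\dots,X_m$ and, if it is nonempty, $B$. Since $\Phi<2k-1$, we obtain~\ref{sub:root}.\medskip

In particular, $Y\neq\emptyset$. So $(A,B)$ is a proper split and, by~\ref{sub:Atiny}, $A$ is not tiny. If $B$ is tiny, then Lemmas~\ref{lem:manyT}(ii) and~\ref{lem:tiny} give
\[
\lambda_r(Y)\leq2|M\cap H|+|Y\cap T|\leq2|B\cap T|+|Y\cap T|\leq y(B)+y(Y),
\]
contradicting~\ref{sub:root}. Hence $|A|,|B|>k/2$.

A side $X\subseteq M$ has at least $\min\{|X|,|A|\}$ neighbors in $A$ and at least $\min\{|X|,|B|\}$ in $B$, so $|X|\leq k/2$. If two tiny sides in $M$ intersect, then their union is a side, by~\ref{sub:large} and Lemma~\ref{lem:uncross}, and so it is tiny. Thus $Y$ is a disjoint union of tiny sides $X_1,\dots,X_m$, and $m\in\{1,2\}$ by~\ref{sub:three}. By~\ref{sub:root} and Lemma~\ref{lem:tiny},
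\begin{equation}\label{eq:last}
\sum_{j=1}^m\lambda_r(X_j)>m(k-2)\qquad\text{for every root }r.
\end{equation}

On the other hand, $\lambda_r(X_j)\leq2|X_j|-|X_j\cap T|\leq k-1$. Fix a root $r$. By~\eqref{eq:last}, we may assume that $\lambda_r(X_1)=k-1$. This forces $|X_1|=k/2$ and $X_1\subseteq N(Z)$. As $X_1$ meets $T$, we have $Z=\{r\}$.

The side $X_1$ has at least $k/2$ neighbors in each of $A$ and $B$, hence exactly $k/2$ in each. So $K=A-N(X_1)$ is nonempty, and $(K,B\cup X_1)$ is a split. It lies strictly below $(A,B)$, so it is not proper; that is, $K\subseteq T$. The vertex $r$ is in the middle of this split and thus has a neighbor in $K$. It also has a neighbor in $X_1\cap T$, so $d_T(r)\geq2$.

Since $r$ is a root, every vertex $w\in A\cap T$ has $d_T(w)\geq2$ and is itself a root. Choose $r'\in K$. Then $\lambda_{r'}(X_1)=0$, so
\[
\sum_{j=1}^m\lambda_{r'}(X_j)\leq(m-1)(k-1)\leq m(k-2).
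\]
This contradicts~\eqref{eq:last} and proves the theorem.
\end{proof}

\subsection{Extremal examples}

For $k=3$, the belts of Ge~\cite[Section~4.1]{Ge} are super-minimally $3$-connected graphs with $12L+13$ vertices, of which $6L+8$ have degree three, for every $L\geq1$. We now let $k\geq4$. Our examples are modeled on these belts and on Mader's extremal graphs for Theorem~\ref{thm:Mader}, which are described in~\cite{Karpov2,Schmidt}.

A {\it $k$-ladder} is a graph whose vertex set is partitioned into $k$ paths $P_1,\dots,P_k$, called {\it rails}, and a sequence of at least $k$ further paths, called {\it rungs}. Each of these paths has at least two vertices, each rail is ordered from one end to the other, and every edge not on one of the paths joins a rung to a rail. We require the following.
\begin{enumerate}
\item[(L1)] Rung vertices have degree $k$, and rail vertices have degree at least $k+1$.
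\item[(L2)] For each rung $R$ and each rail $P$, exactly one vertex of $P$ has a neighbor in $R$. As $R$ runs through the sequence of rungs, this vertex never moves backward along $P$.
\item[(L3)] The sequence of rungs is divided into consecutive {\it groups}, the last of which has at least two rungs, so that
\begin{enumerate}
\item[(a)] each rung sends at least two edges to some vertex of degree $k+1$ that has a neighbor in every rung of the same group; and
\item[(b)] for each two consecutive groups, some vertex of degree $k+1$ has at least two neighbors in the earlier group and at least one in the later group.
\end{enumerate}
\end{enumerate}

\begin{lemma}\label{lem:ladder}
Every $k$-ladder $G$ is super-minimally $k$-connected.
\end{lemma}

\begin{proof}
Let $S$ be a set of at most $k-1$ vertices. Some rail and some rung avoid $S$, so all rails that avoid $S$ lie in one component $G_0$ of $G-S$. Let $R$ be a rung, and let $Q$ be a component of $R-S$ having $\rho$ neighbors in $V(R)\cap S$. Then $Q$ has neighbors on at least $k-\rho$ rails. This is (L2) if $\rho=0$. If $\rho>0$, it holds because some vertex of $Q$ has at most $\rho$ neighbors in $R$. At most $k-1-\rho$ rails meet $S$, so $Q$ lies in $G_0$. A rail vertex outside $S$ has at least $k-1$ neighbors in rungs. Either one of them is outside $S$, or the rail avoids $S$. Thus $G-S=G_0$, and $G$ is $k$-connected.

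An edge incident with a rung vertex cannot be deleted without destroying $k$-connectivity. Suppose that $v'$ follows $v$ on a rail, and let $R$ be the last rung with a neighbor at $v$. By (L2), deleting $vv'$ and the neighbors of $R$ on the other $k-1$ rails separates $v$ from $v'$. So $G$ is minimally $k$-connected.

Suppose that $G'$ is a proper $k$-connected subgraph. Then $G'$ is not spanning; call the vertices outside it {\it lost}. A vertex of degree $k$ with a lost neighbor is lost, and so is a vertex of degree $k+1$ with two lost neighbors. Hence some whole rung is lost. By (L3), its group and all later groups are lost.

Let $\Gamma$ be a group other than the last, and assume that all later groups are lost. Let $v$ be the vertex given by (L3)(b) for $\Gamma$ and the next group. If $v$ is last on its rail, then it has a neighbor in every rung after $\Gamma$, and there are at least two such rungs. Otherwise, all rung neighbors of the successor of $v$ lie in groups after $\Gamma$, so this successor is lost. In both cases $v$ has two lost neighbors. Thus $v$ is lost, and so is $\Gamma$ by (L3)(a). By induction every rung is lost. This is impossible, as the rails induce a forest.
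\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:strong}, Lemma~\ref{lem:ladder}, and Ge's examples, it remains to construct, for each $k\geq4$, arbitrarily large $k$-ladders with three more rung vertices than rail vertices. A rung of {\it type $\{i,j\}$} has two vertices, one with a neighbor on every rail except $P_i$ and the other with a neighbor on every rail except $P_j$. It sends one edge to each of $P_i$ and $P_j$, and two edges to every other rail. We list the rungs in consecutive {\it rounds}.

Suppose first that $k$ is even, and let $L\geq2$. Let $P_j=v_{1,j}v_{2,j}\dots v_{L,j}$. Each of the rounds $1,\dots,L$ has rungs of types $\{1,2\},\{3,4\},\dots,\{k-1,k\}$, in this order. Round $L$ ends with one further rung of type $\{3,4\}$. The neighbor on $P_j$ of a rung in round $\ell$ is $v_{\ell,j}$, with one exception: for $\ell\geq2$, the first rung of round $\ell$ has $v_{\ell-1,1}$ and $v_{\ell-1,2}$ as its neighbors on $P_1$ and $P_2$. Finally, subdivide the edge of the first rung of round $1$, and join the new vertex to $v_{1,3},\dots,v_{1,k}$.

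The vertices $v_{L,j}$ with $j\geq5$ have degree $k+2$, and all other rail vertices have degree $k+1$. Divide each round into two groups, namely its first rung and the remaining rungs. Conditions (L3)(a) and (L3)(b) are witnessed by $v_{\ell,3}$ for the first group of round $\ell$, and by $v_{\ell,1}$ for the second. So we have a $k$-ladder with $kL$ rail vertices and $kL+3$ rung vertices.

Now let $k=2p+1\geq5$, and let $L$ be a positive odd integer. There are rounds $0,1,\dots,L+1$.
\begin{itemize}
\item Round $0$ has $p+1$ rungs, of types $\{1,2\},\{3,4\},\dots,\{k-2,k-1\},\{k,1\}$.
\item Each of the rounds $1,\dots,L$ has $p$ rungs of type $\{1,2\}$.
\item Round $L+1$ has $p$ rungs of type $\{1,2\}$, followed by one of type $\{2,3\}$.
\end{itemize}
We specify a rail by saying when the neighbor of the current rung advances to the next vertex. On $P_j$ with $j\geq3$, it advances at the start of each of the rounds $1,\dots,L+1$. On $P_2$, it advances at the start of each of the rounds $1,3,\dots,L$. On $P_1$, it advances just after the first rung of each of the rounds $1,3,\dots,L$.

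Every internal vertex of a rail then receives $k-1$ edges from rungs. Every end of a rail receives $k$, except that the last vertices of $P_4,\dots,P_k$ receive $k+1$. Take the rounds as the groups. In rounds $0,\dots,L$, each rung sends two edges to one of $P_3,P_4,P_5$, which gives (L3)(a). In round $L+1$, use the last vertex of $P_3$ for the first $p$ rungs and the last vertex of $P_1$ for the final rung. Condition (L3)(b) for rounds $\ell$ and $\ell+1$ is witnessed on $P_1$ if $\ell$ is even, and on $P_2$ if $\ell$ is odd. So we have a $k$-ladder with $(k-1)(L+2)+1$ rail vertices and $(k-1)(L+2)+4$ rung vertices.
\end{proof}

\section{The maximum number of edges}\label{sec:edges}

In this section, $k\geq3$ and $G$ is super-minimally $k$-connected. We keep the notation of Section~\ref{sec:pre}.

\subsection{Clusters}

A {\it cluster} is the vertex set of a component of $G[T]$. Fix a largest cluster $Q_0$. For $X\subseteq H$, let $\rho(X)$ be the number of clusters $Q\neq Q_0$ with $N(Q)\subseteq X$, and put
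\[
g(X)=e(X)+\rho(X).
\]
Each cluster $Q\neq Q_0$ is separated from $Q_0$ by $N(Q)$. Thus $\rho(X)=0$ when $|X|<k$.

\begin{lemma}\label{lem:base}
If $X\subseteq H$, $|X|=k$, and $e(X)\geq1$, then $g(X)\leq k-1$.
\end{lemma}

\begin{proof}
As $F$ is a forest, we may assume that $\rho(X)\geq1$. Take an edge $uv$ of $F[X]$ and a split $(C,D)$ with $u\in C$ and $v\in D$. Let $M$ be its middle, so $|M|\leq k-1$. Let $Q$ be a cluster counted by $\rho(X)$. We claim that $Q\subseteq M$.

Suppose that $Q$ meets $C$, say, and put $a=|Q\cap M|$. The set $N(Q\cap C)$ lies in $(Q\cap M)\cup(X-D)$ and separates $Q\cap C$ from $v$. Hence $|X\cap D|\leq a$. If $D\not\subseteq Q\cup X$, then
\[
|\partial(C\cup Q,\,D-(Q\cup X))|\leq k-a-1+|X\cap D|<k,
\]
which is impossible. So $D\subseteq Q\cup X$, and $D$ meets $Q$ by Lemma~\ref{lem:meetsT}. By symmetry, $|X\cap C|\leq a$ and $C\subseteq Q\cup X$. Now $M$ contains $Q_0$, together with $a$ vertices of $Q$ and at least $k-2a$ vertices of $X$. Thus $|Q_0|<a\leq|Q|$. This contradiction proves the claim.

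Form $W$ by choosing one vertex from each cluster counted by $\rho(X)$. By the claim, Lemma~\ref{lem:average} applies to $W$. Since $N(W)\cap H\subseteq X$ and $X$ meets at most $k-e(X)$ components of $F$, we get $\rho(X)<k-e(X)$.
\end{proof}

The induction in the next proof follows the pattern of Mader's density argument for $k$-connected subgraphs~\cite{MaderDensity}. Ge uses a similar induction for bipartite graphs in~\cite[Section~3]{Ge}.

\begin{lemma}\label{lem:g}
If $X\subseteq H$ and $|X|\geq k$, then $g(X)\leq(k-1)(|X|-k+1)$.
\end{lemma}

\begin{proof}
We use induction on $|X|$. If $\rho(X)=0$, then $g(X)\leq|X|-1$, which suffices. Otherwise, let $G_X$ be the subgraph induced by $X$ and the clusters counted by $\rho(X)$. It has more than $k$ vertices and avoids $Q_0$, so it has a vertex cut $Z$ with $|Z|\leq k-1$. Write $V(G_X)=V_1\cup V_2$, where $V_1\cap V_2=Z$, the sets $V_1-Z$ and $V_2-Z$ are nonempty, and no edge joins them.

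Each $V_i-Z$ meets $X$, for otherwise $Z$ would be a vertex cut of $G$. Thus $X_1=X\cap V_1$ and $X_2=X\cap V_2$ are proper subsets of $X$. Let $z=|Z\cap X|$, and let $j$ be the number of clusters that meet $Z$. Every other cluster of $G_X$ has its neighborhood in $X_1$ or in $X_2$. Hence
\[
g(X)\leq g(X_1)+g(X_2)+j,\qquad |X_1|+|X_2|=|X|+z,\qquad j+z\leq k-1.
\]

If $|X_1|,|X_2|\geq k$, then by induction
\[
g(X)\leq(k-1)(|X|+z-2k+2)+j\leq(k-1)(|X|-k+1).
\]

If $|X_1|<k\leq|X_2|$, put $p=|X|-|X_2|\geq1$. Then $g(X_1)=e(X_1)\leq p+z-1$. So
\[
g(X)\leq g(X_2)+p+k-2\leq g(X_2)+(k-1)p,
\]
and the result follows by induction. The case $|X_2|<k\leq|X_1|$ is symmetric.

Finally, if $|X_1|,|X_2|<k$, then $g(X)=e(X)+j$. When $|X|=k$, either $e(X)=0$ and $g(X)\leq k-1$, or Lemma~\ref{lem:base} applies. Suppose that $|X|>k$. Either $j\leq k-2$, or $z=0$ and $F[X]$ is disconnected. In both cases, $g(X)\leq|X|+k-3\leq(k-1)(|X|-k+1)$.
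\end{proof}

\subsection{Joins}

\begin{lemma}\label{lem:join}
Let $0\leq b\leq k-2$, and let $J$ be a $(k-b)$-regular, $(k-b)$-connected graph on $a\geq k$ vertices. The join of $J$ and $b$ isolated vertices is super-minimally $k$-connected and has $a(k+b)/2$ edges.
\end{lemma}

\begin{proof}
After at most $k-1$ vertices are deleted, some vertex of $J$ remains. Either one of the $b$ added vertices also remains, or fewer than $k-b$ vertices of $J$ were deleted. In both cases the remaining graph is connected. So the join is $k$-connected.

Every edge meets $J$, and the vertices of $J$ have degree $k$ in the join. A $k$-connected subgraph therefore contains a vertex of $J$, and contains all edges at each such vertex. As $J$ is connected, this subgraph is the whole join. It has $a(k-b)/2+ab$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Suppose first that $k+1\leq n\leq3k-5$. Theorem~\ref{thm:Cai} gives the upper bound. Choose an even integer $a$ with $|n+k-2a|\leq2$, and put $b=n-a$. Then $a\geq k$, $0\leq b\leq k-2$, and $k-b<a$. Harary~\cite{Harary} showed that a $d$-regular, $d$-connected graph on $a$ vertices exists whenever $2\leq d<a$ and $a$ is even. So Lemma~\ref{lem:join} provides a super-minimally $k$-connected graph on $n$ vertices whose number of edges is
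\[
\frac{a(n+k-a)}{2}=\frac{(n+k)^2-(n+k-2a)^2}{8}=\left\lfloor\frac{(n+k)^2}{8}\right\rfloor.
\]

Now let $n\geq3k-4$. By Lemma~\ref{lem:join}, the join named in the theorem is super-minimally $k$-connected and has $(k-1)(n-k+2)$ edges. Suppose that $G$ has $n$ vertices and at least this many edges. With $f=|E(F)|$, we have
\begin{equation}\label{eq:edges}
|E(G)|=f+kt-e(T).
\end{equation}

We first show that $h\leq k-2$. Suppose that $h\geq k$. There are $\rho(H)+1$ clusters, so $e(T)\geq t-\rho(H)-1$. By~\eqref{eq:edges} and Lemma~\ref{lem:g},
\[
|E(G)|\leq(k-1)t+g(H)+1\leq(k-1)(n-k+1)+1,
\]
which is too small.

Suppose that $h=k-1$. Then $G[T]$ is connected, and our assumption reads $|E(G)|\geq(k-1)(t+1)$. By~\eqref{eq:edges}, this means that $f+t-e(T)\geq k-1$. Since $f\leq k-2$ and $e(T)\geq t-1$, it follows that $f=k-2\geq1$ and that $G[T]$ is a tree.

Take a split $(C,D)$ with an edge in its boundary, let $M$ be its middle, and put $\gamma=|C\cap H|$ and $\delta=|D\cap H|$. As $|M|\leq k-1=h$, we have $|M\cap T|\leq\gamma+\delta$. By Lemma~\ref{lem:meetsT}, we can choose a component of $G[C\cap T]$ and a component of $G[D\cap T]$. The first has at least $k$ neighbors, at most $k-1-\delta$ of them in $H$, so it has at least $\delta+1$ neighbors in $M\cap T$. Similarly, the second has at least $\gamma+1$ neighbors in $M\cap T$. The two components thus have two common neighbors in $T$. This gives a cycle in $G[T]$, a contradiction.

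We may now write $h=k-2-s$ with $s\geq0$, so that $t\geq2k-2+s$. For $v\in H$, let $\mu(v)$ be the number of vertices of $T$ that are not adjacent to $v$. For each edge $vv'$ of $F$, choose a split with $v$ in the first side and $v'$ in the second. By Lemmas~\ref{lem:manyT}(i) and~\ref{lem:meetsT}, these second sides are pairwise disjoint and each meets $T$. Hence $\mu(v)\geq d_F(v)$.

Counting degrees in $T$ gives $kt=2e(T)+ht-\sum_{v\in H}\mu(v)$. Together with~\eqref{eq:edges}, this yields
\[
(k-1)(n-k+2)-|E(G)|=\frac{s(t-2k+2)}{2}+\frac12\sum_{v\in H}\bigl(\mu(v)-d_F(v)\bigr).
\]
The left side is at most zero, while every term on the right is nonnegative. Therefore $s=0$, and $\mu(v)=d_F(v)$ for all $v\in H$.

If $uv\in E(F)$, then the common neighbors of $u$ and $v$ in $T$ lie in the middle of a split having $uv$ in its boundary, so there are at most $k-1$ of them. As $F$ is a forest,
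\[
t-k+1\leq\mu(u)+\mu(v)=d_F(u)+d_F(v)\leq h=k-2,
\]
contradicting $t\geq2k-2$. Thus $F$ has no edges, and each of the $k-2$ vertices of $H$ is adjacent to all of $T$. The graph $G[T]$ is then $2$-regular and connected, so it is a cycle, and $G$ is the required join.
\end{proof}

\end{document}
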